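\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}

\title[Least-area bisection of the tetrahedron]{The least-area bisection of the regular tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the surfaces of least area that divide a regular tetrahedron into two parts of equal volume. There are exactly three, and they are the free boundary minimal disks found by Smyth in 1984. No assumption is made on the topology or the symmetry of the competitors. The proof combines a stability inequality, which detects how the surface crosses the edges, with an explicit coercivity estimate around Smyth's surface.
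\end{abstract}

\maketitle

\section{Introduction}
The relative isoperimetric problem in a bounded convex domain $\Omega\subset\R^3$ asks for the sets attaining
\begin{equation}\label{eq:profile}
I(V):=\min\{P(E;\Omega): E\subset\Omega,\ |E|=V\},
\end{equation}
where $P(E;\Omega)$ is the area of the part of $\bd E$ inside $\Omega$. The function $I$ is concave and symmetric about $|\Omega|/2$, see~\cite{SZ,RV}. The case $V=|\Omega|/2$ is therefore distinguished: it determines the Cheeger constant of $\Omega$, that is, the best constant in the $L^1$ Poincar\'e inequality.

Few bodies have a known least-area bisection. For the ball it is a flat disk~\cite{BS}, and for the cube it is a square, by a theorem of Hadwiger~\cite{Had}. For other volumes in the cube, the minimizers were conjectured to be pieces of balls, cylinders and slabs~\cite{Ros}. After partial results in~\cite{HPRR,AFM,Mil}, this was recently proved for the cube and for all rectangular boxes~\cite{OAI,DLL}. In a general convex polytope, small minimizers are balls about a vertex~\cite{Mor}, and regularity up to the edges was studied in~\cite{EL}.

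The regular tetrahedron differs from these examples in two ways. First, the symmetrizations that control the topology of minimizers in a ball or in a box are not available. Second, the answer is neither flat nor round. For unit edge length, the square midsection has area $0.25$ and the bisecting sphere about a vertex has area $0.258\ldots$, but the square does not meet the faces orthogonally and so can be improved.

Smyth~\cite{Smy} proved that every tetrahedron supports exactly three free boundary minimal disks meeting each face in a connected set. In the regular tetrahedron they are congruent saddles which bisect the volume, so they are the natural candidates. To our knowledge, it has remained open whether they minimize area. His theorem does not decide this, since a minimizer could have handles, several arcs on a face, or nonzero mean curvature. Our main result settles the question.

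\begin{theorem}\label{thm:main}
Let $T$ be a regular tetrahedron and let $\Sigma_0\subset \overline T$ be Smyth's surface. Every set $E\subset T$ with $|E|=|T|/2$ satisfies
\[
P(E;T)\ge \operatorname{Area}(\Sigma_0).
\]
Equality holds if and only if, up to a null set, $E$ is one side of one of the three images of $\Sigma_0$ under the symmetries of $T$.
\end{theorem}

For unit edge length, the area of $\Sigma_0$ lies between $0.2165$ and $0.2175$. By the concavity of $I$ and the coarea formula, Theorem~\ref{thm:main} gives the sharp inequality
\[
\int_T|Du|\ge\frac{2\operatorname{Area}(\Sigma_0)}{|T|}\,\min_{c\in\R}\int_T|u-c|,\qquad u\in BV(T).
\]
We do not determine the minimizers for other volumes.

The proof has three parts. Let $\Sigma$ be a least-area bisecting surface, with mean curvature $H\ge0$. We first show that $H<0.3$. For this we insert the Gauss--Bonnet formula into the differential inequality for $I$, as in~\cite{BP,HPRR}. A balancing formula, which for $H=0$ is Smyth's observation that all faces carry the same boundary length, then shows that the average of the normal $\nu$ is large in one direction.

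Next we test the stability inequality with the corresponding component of $\nu$. Such test functions are classical. Here the dihedral angles are acute, so each crossing of an edge contributes an explicit nonzero boundary term. For $H=0$, the resulting inequality involves only the combinatorics of $\Sigma$ and the average of $\nu$. It forces $\Sigma$ to be a disk with four corners.

It remains to exclude $H>0$. In that case Lawson's correspondence~\cite{Law} and a polarization argument show that $\Sigma$ has two planes of symmetry. We then write $\Sigma$ as a normal graph over $\Sigma_0$ and prove that its area is larger. This is a version of the principle that strictly stable surfaces are local minimizers~\cite{GB,AFM}, in a neighborhood which is explicit and large enough to contain $\Sigma$.

\section{Preliminaries}
This section fixes the notation and records the properties of isoperimetric sets and of Smyth's surface that we need.

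We work in the tetrahedron
\[
T:=\{x\in\R^3:\ \sqrt2\,|x_1|<1-x_3,\ \ \sqrt2\,|x_2|<1+x_3\}.
\]
It has edge length $2\sqrt2$, face area $2\sqrt3$, volume $8/3$ and dihedral angle $\theta=\arccos\frac13=1.230959\ldots$ Its faces $F_i$ lie in the planes $x\cdot n_i=1/\sqrt3$, where
\[
n_{1,2}=\tfrac1{\sqrt3}(\pm\sqrt2,0,1),\qquad n_{3,4}=\tfrac1{\sqrt3}(0,\pm\sqrt2,-1).
\]
The upper edge $F_1\cap F_2$ and the lower edge $F_3\cap F_4$ are called \emph{horizontal}, and the other four edges \emph{slanted}.

\subsection{Isoperimetric sets}
Let $E$ attain~\eqref{eq:profile} in $T$, and let $\Sigma$ be the closure of its reduced boundary in $T$. Edelen and Li~\cite{EL} proved that, in a convex polyhedron with dihedral angles at most $\pi/2$, the singular set of an isoperimetric boundary has codimension at least three in that boundary. Here it is therefore empty. Thus $\Sigma$ is a compact embedded $C^{1,\alpha}$ surface which avoids the vertices and meets the faces and edges orthogonally. Its finitely many points on the edges are called \emph{corners}. Away from them, $\Sigma$ has constant mean curvature and extends analytically by reflection in the faces.

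We write $A$ for the area of $\Sigma$, $\nu$ for the outer normal of $E$, $B=D\nu$, $H=\operatorname{tr}B$ and $K=\det B$. Thus $\Delta x=-H\nu$ and $\Delta\nu=-|B|^2\nu$ on $\Sigma$. Rescaled Schauder estimates give $|B|\le Cr^{\alpha-1}$ at distance $r$ from a corner, which justifies the integrations by parts below. We call $E$ and $T\setminus E$ the two \emph{phases}, and use the same words for their traces on $\bd T$.

Set
\[
Q(\varphi):=\int_\Sigma|\nabla\varphi|^2-|B|^2\varphi^2 .
\]
Since the faces are flat, $x+t\varphi\nu$ is an admissible variation whenever $\varphi$ is smooth and vanishes near the corners. Such functions are dense in $H^1(\Sigma)$, so
\begin{equation}\label{eq:stab}
Q(\varphi)\ge0\qquad\text{for all }\varphi\in H^1(\Sigma)\text{ with }\textstyle\int_\Sigma\varphi=0 .
\end{equation}
In particular $\Sigma$ is connected. Otherwise a locally constant $\varphi$ would show that a component is planar, while no plane is orthogonal to three faces.

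Let $\gamma_i:=\Sigma\cap F_i$, let $L_i$ be its length and $L:=\sum_iL_i$. Let $\kappa$ be the curvature of the plane curve $\gamma_i$ with respect to $\nu$, and let $a_i$ be the area of the trace of $E$ on $F_i$. We denote by $k$ and $k'$ the numbers of corners on slanted and on horizontal edges, and by $\ell$ and $\ell'$ the lengths covered by $E$ on these two sets of edges. The curves $\gamma_i$ are geodesics of $\Sigma$, so
\begin{equation}\label{eq:GB}
\int_\Sigma K=2\pi\chi(\Sigma)-(\pi-\theta)(k+k'),\qquad \int_\Sigma|B|^2=H^2A-2\int_\Sigma K .
\end{equation}

\begin{lemma}\label{lem:id}
Let $|E|=4/3$, and set $m:=\frac1A\int_\Sigma\nu_3$ and $\tau:=\int_{\gamma_1\cup\gamma_2}\kappa-\int_{\gamma_3\cup\gamma_4}\kappa$. Then
\begin{gather}
L_i=\tfrac{\sqrt3}{2}A+H(a_i-\sqrt3),\qquad \sqrt3\,Am=a_3+a_4-a_1-a_2,\label{eq:flux}\\
\int_\Sigma|B|^2\nu_3=\frac{\tau}{\sqrt3}+H^2Am,\qquad
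Q(\nu_3)=\frac{\sqrt2}{3}\bigl(2k'-k+H(\ell-2\ell')\bigr).\label{eq:Qnu}
\end{gather}
\end{lemma}

\begin{proof}
The outer conormal of $\Sigma$ along $\gamma_i$ is $n_i$. The divergence theorem in $E$ and on $\Sigma$ gives
\[
\int_\Sigma\nu=-\sum_ia_in_i,\qquad H\int_\Sigma\nu=-\sum_iL_in_i .
\]
The only linear relation among the $n_i$ is $\sum_i n_i=0$, so $L_i-Ha_i=f$ does not depend on $i$. Applied to the field $x$, the same two theorems give $2A=3H|E|+4f/\sqrt3$. This proves~\eqref{eq:flux}.

Along $\gamma_i$ the direction $n_i$ is principal, so $\bd_{n_i}\nu=(H-\kappa)n_i$. Hence
\[
\int_\Sigma|B|^2\nu_3=-\sum_i(n_i)_3\int_{\gamma_i}(H-\kappa),\qquad Q(\nu_3)=\sum_i(n_i)_3\int_{\gamma_i}(H-\kappa)\nu_3 .
\]
The first identity in~\eqref{eq:Qnu} follows. For an edge $e$ of $F_i$, let $t_{ie}$ be its outer unit normal in the plane of $F_i$. Let $k_e$ be the number of corners on $e$, and $\ell_e$ the length covered by $E$. The unit tangent of $\gamma_i$ has derivative $-\kappa\nu$, and the outward tangent at an endpoint on $e$ is $t_{ie}$. Together with the divergence theorem in $F_i$, this gives
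\[
\int_{\gamma_i}(H-\kappa)\nu=\sum_{e\subset F_i}(k_e-H\ell_e)\,t_{ie}.
\]
Finally, $(n_i)_3(t_{ie})_3$ equals $\sqrt2/3$ if $e$ is horizontal and $-\sqrt2/6$ if $e$ is slanted, and each edge lies in two faces.
\end{proof}

\begin{definition}
A \emph{quadrilateral} is a disk of constant mean curvature in $\overline T$, with the regularity and orthogonality described above, which has one corner on each slanted edge and no other corner.
\end{definition}

\begin{lemma}\label{lem:hopf}
Parametrize a quadrilateral conformally by a rectangle, with vertices going to corners. Then its Hopf differential is $c\,d\zeta^2$ for a real constant $c$. If $c\neq0$, then $\kappa-H/2$ has one strict sign on $\gamma_1,\gamma_2$ and the opposite sign on $\gamma_3,\gamma_4$, away from the corners.
\end{lemma}

\begin{proof}
The coefficient of the Hopf differential is holomorphic. It is real on the sides, which are curvature lines, so it extends by reflection to a doubly periodic function that is even about each vertex. It is integrable because $\int_\Sigma|B|<\infty$. Hence its poles are at most simple, and by evenness there are none.
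\end{proof}

\subsection{Smyth's surface}\label{sec:smyth}
We recall the construction of~\cite{Smy}. We refer to~\cite{DHS} for conjugate minimal surfaces and for the theorems of Rad\'o and Krust.

Let $D:=[-s/2,s/2]^2$, and let $u$ solve the minimal surface equation in $D$ with boundary values $\frac{\sqrt2}{s}\xi_1\xi_2$. Its graph $M$ spans the closed polygon with consecutive sides $n_1,n_4,n_2,n_3$, each multiplied by $s\sqrt{3/2}$. By Rad\'o's theorem, $M$ is the only minimal disk with this boundary. As is classical for skew quadrilaterals, its Gauss map is a bijection onto the spherical square
\begin{equation}\label{eq:gauss}
\{\nu:\ \sqrt2\,|\nu_1|\le\nu_3,\ \ \sqrt2\,|\nu_2|\le\nu_3\},
\end{equation}
whose angles are $\pi-\theta$. In particular $\nu_3\ge1/\sqrt2$. The area of $M$ is $\mu s^2$, with $\mu$ independent of $s$. We fix $s:=\sqrt2/\mu$.

Let $\Sigma_0$ be the conjugate surface of $M$, centered at the origin. It is isometric to $M$ and has the same Gauss map. Its boundary consists of four convex plane arcs of length $\sqrt3/\mu$, each turning by $\pi/3$. For the right choice of sign, the outer conormals along them are the $n_i$. The half-turns of $M$ about the coordinate axes of $D$ become the reflections
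\[
\sigma_1:x_1\mapsto-x_1,\qquad\sigma_2:x_2\mapsto-x_2,
\]
and the diagonal reflections of $M$ become half-turns about the lines $x_1=\pm x_2$, $x_3=0$.

By symmetry the arcs lie in planes $x\cdot n_i=r$ with a common $r$. The divergence theorem gives $2\mu s^2=4r\sqrt3/\mu$, that is, $r=1/\sqrt3$. The corners are the midpoints of the slanted edges, so the arcs lie in the faces, and $\Sigma_0\subset\overline T$ by the convex hull property. By Krust's theorem $\Sigma_0$ is a graph. The half-turns exchange its two sides, so it bisects $T$. Its area is
\[
A_0:=2/\mu .
\]
By~\eqref{eq:gauss} and symmetry, its upward normal satisfies
\begin{equation}\label{eq:slope0}
-\tfrac1{\sqrt2}\le\frac{\nu_1}{\nu_3}<0\quad\text{if }x_1>0,\qquad 0<\frac{\nu_2}{\nu_3}\le\tfrac1{\sqrt2}\quad\text{if }x_2>0 .
\end{equation}

\begin{lemma}\label{lem:smyth}
We have $\sqrt3\le A_0<1.74$. Moreover, $|x_3|\le0.213$ and $|K|\le\mu^2$ on $\Sigma_0$, and $K$ tends to zero at the corners.
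\end{lemma}

\begin{proof}
Let $u_0:=\mu\xi_1\xi_2$ and $\rho:=|Du_0|$. The averages of $\rho^2,\rho^4,\rho^6$ over $D$ are $\frac13,\frac7{45},\frac3{35}$. Since $M$ minimizes area among graphs, Jensen's inequality gives $\mu\le2/\sqrt3$. In the other direction,
\[
\sqrt{1+|Du|^2}\ge\tfrac45\,Du\cdot Du_0+\sqrt{1-0.64\rho^2},
\]
and $\int_DDu\cdot Du_0=\int_D\rho^2$ because $u_0$ is harmonic. For $0\le t\le0.64$ we have $\sqrt{1-t}\ge1-\frac t2-\frac{t^2}8-\frac{t^3}9$. (The Taylor remainder divided by $t^3$ is monotone, so it suffices to check $t=0.64$.) Hence
\[
\mu\ge\frac4{15}+1-\frac{0.64}{6}-\frac{7\cdot0.64^2}{360}-\frac{0.64^3}{105}>1.1495,
\]
and $A_0<1.74$.

Each boundary arc has length at most $1.507$ and a chord of length $\sqrt2$ in $\{x_3=0\}$. It therefore stays within $0.2604$ of the line of the chord. This gives $|x_3|\le0.2604\sqrt{2/3}<0.213$ on $\bd\Sigma_0$, and hence on $\Sigma_0$.

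In the first quadrant, $u_0$ is a supersolution of the minimal surface equation with the same boundary values as $u$. Thus $0\le u\le u_0$ there, and $|K|=(\bd_1\bd_2u)^2\le\mu^2$ at the center. It remains to show that $|K|$ is largest at the center.

Parametrize $\Sigma_0$ conformally by $[-1,1]^2$, with $\{\zeta_1>0\}$ corresponding to $\{x_1>0\}$. Let $e^{w}$ be the conformal factor of the Gauss map. By Lemma~\ref{lem:hopf}, $|K|$ is a constant multiple of $e^{4w}$. We have $\Delta w=-e^{2w}$, with zero normal derivative on the sides. Near a vertex $\zeta_*$, in a suitable stereographic coordinate, the Gauss map is $(\zeta-\zeta_*)^{2-2\theta/\pi}$ times a nonvanishing holomorphic function. Therefore
\[
w-(1-2\theta/\pi)\log|\zeta-\zeta_*|\ \text{ is }C^1\text{ near }\zeta_* .
\]
In particular $K\to0$ at the corners.

On the half $\{\zeta_1>0\}$, both $v:=\bd_1w$ and $N:=-\nu_1>0$ solve $\Delta\psi+2e^{2w}\psi=0$. Both vanish on $\zeta_1=0$ and have zero normal derivative on $\zeta_2=\pm1$. Moreover $v=0$ on $\zeta_1=1$, and $\limsup v\le0$ at the two vertices. The ratio $v/N$ extends continuously to $\zeta_1=0$ by Hopf's lemma. Suppose that $c:=\sup v/N>0$. After even reflection across $\zeta_2=\pm1$, the nonnegative solution $cN-v$ has an interior zero, or a critical point on $\zeta_1=0$. It then vanishes identically, which is false on $\zeta_1=1$. So $\bd_1w\le0$ for $\zeta_1>0$. The same holds in the second variable, and $w$ is maximal at the center.
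\end{proof}

\section{Topology of Minimizers}
In this section we determine the topological type of a least-area bisection. From now on $E$ is a minimizer with $|E|=4/3$. Passing to the complement if necessary, we assume $H\ge0$. Comparison with $\Sigma_0$ gives $A\le A_0<1.74$.

\begin{theorem}\label{thm:top}
Up to a symmetry of $T$, the surface $\Sigma$ is a quadrilateral and $E$ contains the lower edge.
\end{theorem}

We begin with a bound on the mean curvature.

\begin{lemma}\label{lem:H}
We have $H<0.3$.
\end{lemma}

\begin{proof}
Let $\omega:=3\theta-\pi$ be the solid angle at a vertex. Let $V_1$ be the largest $V\in[0,4/3]$ with $I(V)^3\ge9\omega V^2$, and put $d:=4/3-V_1$. We have $(9\omega)^{2/3}>2.9$, and $I\le1.74$ by concavity. In particular $d>0$.

Consider an isoperimetric surface for a volume $V\in(V_1,4/3]$. If it missed a face, one of its sides would be a competitor in the cone at the opposite vertex. The isoperimetric inequality in convex cones~\cite{LP} would then give $I(V)^3\ge9\omega V^2$. So it meets all four faces. If it has one boundary curve, it has at least four corners. If it has two, then $\chi\le0$ and there are at least three corners. Otherwise $\chi\le-1$. In all cases~\eqref{eq:GB} gives $\int K\le4\theta-2\pi<-1.359$.

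Along a normal variation with speed $\varphi$, area as a function of volume has first derivative equal to the mean curvature and second derivative $Q(\varphi)/(\int\varphi)^2$. Letting $\varphi\to1$ in $H^1$ and using~\eqref{eq:GB}, we obtain
\[
(I^2)''\le\frac4I\int K<-3.12
\]
in the sense of upper barriers. Hence $I^2+1.56\,V^2$ is concave on $[V_1,4/3]$. The left derivative of $I^2$ at $4/3$ is at least $2HA$, so
\[
2.9\,V_1^{4/3}\le A^2-2HAd-1.56\,d^2 .
\]
By convexity $V_1^{4/3}\ge\frac{16}{15}V_1-0.137$, so the left-hand side is at least $3.727-3.094\,d$. If $H\ge0.3$, then $A^2-2HAd\le3.028-1.044\,d$. We would get $0.699-2.05\,d+1.56\,d^2\le0$, but this polynomial has negative discriminant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
\textbf{Step 1: the trace on a face.}
Each component of $\gamma_i$ cuts off a piece of $F_i$. For a closed curve the piece is its interior. For an arc with both ends on one edge, it is the region between the arc and that edge. For an arc joining two edges, it is the region containing their common vertex.

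Each piece contains at most one vertex, so two pieces cannot cover $F_i$, and they are nested or disjoint. The complement of all the pieces is connected and lies in one phase. We call $F_i$ \emph{wet} if this phase is $E$, and \emph{dry} otherwise. Let $M_i\subset F_i$ be the trace of the other phase, which is contained in the union of the pieces. The isoperimetric inequality and elementary geometry in a sector of angle $\pi/3$ give, for every edge $e$ of $F_i$,
\begin{equation}\label{eq:face}
|M_i|\le\frac{3}{2\pi}L_i^2,\qquad \operatorname{length}(M_i\cap\bd F_i)\le2L_i,\qquad \operatorname{length}(M_i\cap e)\le\frac2{\sqrt3}L_i .
\end{equation}

Put $y_i:=\sqrt3-|M_i|\in[-\sqrt3,\sqrt3]$. By~\eqref{eq:flux},
\begin{equation}\label{eq:Li}
L_i\le1.507\pm Hy_i,
\end{equation}
with the upper sign on wet faces and the lower sign on dry ones. Let $p:=3\cdot1.507/\pi=1.4390\ldots$ The first inequality in~\eqref{eq:face} becomes
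\[
y_i\Bigl(1\pm pH+\frac3{2\pi}H^2y_i\Bigr)\ge\sqrt3-\frac{3}{2\pi}1.507^2>0.6477 .
\]
The bracket is positive since $H<0.3$. Hence
\begin{equation}\label{eq:y}
y_i\ge\frac{0.6477}{1\pm pH+0.83H^2}.
\end{equation}
Using $(1-t)^{-1}\ge1+t+t^2$ on dry faces, we obtain
\begin{equation}\label{eq:ylin}
y_i\ge0.647+0.93H\ \text{ if $F_i$ is dry},\qquad y_i\ge\max\{0.429,\ 0.647-1.1H\}\ \text{ if $F_i$ is wet}.
\end{equation}

\medskip
\noindent\textbf{Step 2: exactly two faces are wet.}
Let $W$ be either phase, and let $C$ be a convex subset of the unit ball with support function $h_C$. The Wulff inequality (see~\cite[Chapter 20]{Mag}) gives
\begin{equation}\label{eq:wulff}
A+\sum_ih_C(n_i)\,|W\cap F_i|\ge3\,|C|^{1/3}(4/3)^{2/3}.
\end{equation}
Suppose that all faces are of the same kind. Let $W$ be the phase with traces $M_i$, and let $C$ be the intersection of $T$ with the unit ball. This is the ball minus four disjoint caps of height $1-1/\sqrt3$, so $|C|>2.26$. The right-hand side of~\eqref{eq:wulff} exceeds $4.76$. The left-hand side is at most $1.74+4(\sqrt3-0.429)/\sqrt3<4.75$, a contradiction.

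Suppose next that one face, say $F_4$, differs in kind from the other three. Almost every point of $\bd F_4$ lies in $M_4$ or in the set $M_i$ of the adjacent face. By~\eqref{eq:face},
\[
6\sqrt2\le2L_4+\tfrac2{\sqrt3}(L_1+L_2+L_3).
\]
Since $6\sqrt2-(2+2\sqrt3)\,1.507>0.25$, inequality~\eqref{eq:Li} yields
\begin{equation}\label{eq:31}
\pm H\Bigl(2y_4-\tfrac2{\sqrt3}(y_1+y_2+y_3)\Bigr)>0.25,
\end{equation}
with the upper sign if $F_4$ is wet. In that case~\eqref{eq:ylin} bounds the left-hand side by $2\sqrt3\,H(0.353-0.93H)<0.12$. If $F_4$ is dry, we apply~\eqref{eq:wulff} to $T\setminus E$ and the half-ball $\{|x|\le1,\ x\cdot n_4\le0\}$. This gives
\[
y_1+y_2+y_3\le1.74+3\sqrt3-(32\pi)^{1/3}<2.288 .
\]
The left-hand side of~\eqref{eq:31} is then at most $H(1.348-1.86H)<0.245$. Both cases are impossible.

After a symmetry of $T$, we may thus assume that $F_1,F_2$ are dry and $F_3,F_4$ are wet. By~\eqref{eq:flux},
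\begin{equation}\label{eq:sumy}
\sum_iy_i=\sqrt3\,Am\le3.014 .
\end{equation}
With $q:=1+0.83H^2$ we have
\[
\frac1{q-pH}+\frac1{q+pH}=\frac2{q-p^2H^2/q}\ge2(1+H^2).
\]
Therefore~\eqref{eq:y} gives
\begin{equation}\label{eq:m}
0.859\,(1+H^2)\le m\le1 .
\end{equation}

\medskip
\noindent\textbf{Step 3: a boundary curve separates two vertices from the other two.}
Put $\delta:=y_3+y_4-y_1-y_2$. The phases have areas $4\sqrt3\pm\delta$ on $\bd T$, and $L\le6.028+H\delta$. By~\eqref{eq:ylin} and~\eqref{eq:sumy},
\[
-\min\{1.3,\ 0.426+4.4H\}\le\delta\le0.426-3.72H .
\]
In particular $L\le6.05$.

Suppose that every component of $\bd\Sigma$ bounds a disk in $\bd T$ containing at most one vertex. As in Step 1, these disks are nested or disjoint, and they cover one of the phases. The cone angle at a vertex is $\pi$, so a disk containing a vertex has a flat branched double cover. The isoperimetric inequality for flat disks then gives
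\[
4\sqrt3-|\delta|\le L^2/(2\pi).
\]
If $|\delta|\le1.1$ this fails, since $6.05^2/(2\pi)<5.826<4\sqrt3-1.1$. Otherwise $\delta<-1.1$, so $H>0.15$ and $L<5.87$. It fails again, since $5.87^2/(2\pi)<5.5<4\sqrt3-1.3$.

Hence some component $\Gamma$ of $\bd\Sigma$ separates two vertices from the other two. Either $\Gamma$ crosses all four slanted edges, or it crosses two opposite slanted edges and both horizontal edges.

\medskip
\noindent\textbf{Step 4: the stability inequality.}
Unfold $F_1\cup F_2$ and $F_3\cup F_4$ into two plane rhombi. Their sides are the slanted edges, and their short diagonals are the horizontal edges. The slanted edges cut $\bd\Sigma$ into $k$ simple $C^1$ arcs, orthogonal to the sides at their ends, and a number $c$ of closed curves.

Each closed curve turns by $\pm2\pi$. By the Gauss--Bonnet formula, the absolute value of the total turning of an arc is
\begin{itemize}
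\item $\pi$ if its ends lie on the same side;
\item $\pi/3$ if it cuts off an acute vertex;
\item $2\pi/3$ if it cuts off an obtuse vertex;
\item $0$ if it joins opposite sides.
\end{itemize}
In the last two cases the arc crosses the short diagonal. So this absolute value is at most $\pi-\frac{2\pi}3r+\frac\pi3r'$. Here $r\in\{0,1,2\}$ is the distance between the two sides in the cycle of slanted edges, and $r'$ is the number of crossings of the diagonal. The curve $\Gamma$ visits two opposite slanted edges, so its values of $r$ add up to at least $4$. Hence
\begin{equation}\label{eq:tau}
\tau\le\pi k-\tfrac{8\pi}3+\tfrac\pi3k'+2\pi c .
\end{equation}

We now test~\eqref{eq:stab} with $\nu_3-m$:
\[
0\le Q(\nu_3)+2m\int_\Sigma|B|^2\nu_3-m^2\int_\Sigma|B|^2 .
\]
Write $\chi(\Sigma)=1-j$, so that $j\ge c$. By~\eqref{eq:GB},~\eqref{eq:Qnu} and~\eqref{eq:tau},
\begin{equation}\label{eq:key}
0\le\beta k+\beta'k'-\frac{16\pi}{3\sqrt3}m+4\pi m^2-4\pi jm\Bigl(m-\frac1{\sqrt3}\Bigr)+R,
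\end{equation}
where $R:=\frac{\sqrt2}3H(\ell-2\ell')+H^2Am^2$ and
\[
\beta:=-\frac{\sqrt2}3+\frac{2\pi}{\sqrt3}m-2(\pi-\theta)m^2,\qquad
\beta':=\frac{2\sqrt2}3+\frac{2\pi}{3\sqrt3}m-2(\pi-\theta)m^2 .
\]
For $0.859\le m\le1$ we have $\beta'\le2\beta<0$. Indeed, $\beta$ is decreasing and $\beta'-2\beta$ is convex on this interval, so it is enough to check the endpoints. Also $4\pi m(m-1/\sqrt3)>3$ there.

To bound $R$, we apply the second inequality in~\eqref{eq:face} to the dry and to the wet faces:
\[
\ell\le2(L_1+L_2),\qquad(8\sqrt2-\ell)+2(2\sqrt2-\ell')\le2(L_3+L_4).
\]
It follows that
\begin{equation}\label{eq:ell}
\ell-2\ell'\le2(L_1+L_2)+2L-12\sqrt2<1.16,
\end{equation}
so $R\le0.55H+1.74H^2<0.33$. Setting $h_n(m):=n\beta-\frac{16\pi}{3\sqrt3}m+4\pi m^2$, we deduce from~\eqref{eq:key} that
\begin{equation}\label{eq:key2}
0\le h_{k+2k'}(m)-3j+0.55H+1.74H^2 .
\end{equation}

The function
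\[
h_6(m)=-2\sqrt2+\frac{20\pi}{3\sqrt3}m-(8\pi-12\theta)m^2
\]
is concave, with $h_6(0.859)<-0.086$ and $h_6'(0.859)<-5.7$. By~\eqref{eq:m}, $h_6(m)\le-0.086-4.8H^2$. If $k+2k'\ge6$, the right-hand side of~\eqref{eq:key2} is thus at most $-0.086+0.55H-3H^2<0$.

So $k+2k'<6$. The number $k$ is even, since the arcs alternate between the two rhombi. By Step 3 we get $k=4$ and $k'=0$, with one corner on each slanted edge. Finally, the maximum of $h_4$ is less than $0.27$, so~\eqref{eq:key2} gives $j=0$ and $\Sigma$ is a disk. The lower edge lies in $E$ because $F_3$ is wet.
\end{proof}

\section{Rigidity}
In this section we show that the quadrilateral of Theorem~\ref{thm:top} is Smyth's surface. The main task is to rule out $H>0$.

\subsection{Symmetry and a priori bounds}
The symmetry of $\Sigma$ comes from the closing condition for its conjugate surface in the three-sphere~\cite{Law}.

\begin{lemma}\label{lem:sym}
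If $H>0$, then $E$ is invariant under $\sigma_1$ and $\sigma_2$.
\end{lemma}

\begin{proof}
Identify $\R^3$ with the imaginary quaternions, and set $\eta:=-\frac H2\,\nu\times dx$. On a positive orthonormal tangent frame, $d\eta=-\frac{H^2}2\nu$ and $\eta\wedge\eta=\frac{H^2}2\nu$. Thus $\eta$ is a flat connection on a disk, and its holonomy along $\bd\Sigma$ is trivial. On $\gamma_i$ we have $\eta=\pm\frac H2n_i\,ds$, with a sign independent of $i$. Hence
\[
R_1R_3R_2R_4=\mathrm{Id},
\]
where $R_i$ is the rotation about $n_i$ by the angle $\varepsilon HL_i$, for a fixed $\varepsilon\in\{\pm1\}$. It follows that $n_1\cdot R_3n_2=n_1\cdot R_4^{-1}n_2$. By Rodrigues' formula, this reads
\[
\tfrac19-\tfrac89\cos\bigl(\varepsilon HL_3+\tfrac\pi3\bigr)=\tfrac19-\tfrac89\cos\bigl(\varepsilon HL_4+\tfrac\pi3\bigr).
\]
Since $HL_i<0.61<\pi/3$ by~\eqref{eq:Li}, we get $L_3=L_4$. In the same way $L_1=L_2$. As $H>0$, formula~\eqref{eq:flux} gives $a_1=a_2$ and $a_3=a_4$.

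Let $E^*$ be the polarization of $E$, equal to $E\cup\sigma_1E$ in $\{x_1>0\}$ and to $E\cap\sigma_1E$ in $\{x_1<0\}$. Polarization preserves volume and does not increase perimeter, so $E^*$ is a minimizer. Its boundary in $T$ is a connected analytic surface contained in $\Sigma\cup\sigma_1\Sigma$, and therefore coincides with one of these two. Since $E^*$ contains the lower edge, it equals $E$ or $\sigma_1E$.

Thus one of the sets $E\cap F_1$ and $\sigma_1(E\cap F_2)$ contains the other. They have the same area, so they coincide. Then $\Sigma$ and $\sigma_1\Sigma$ have the same Cauchy data along $\gamma_1$, and they agree by analyticity. The argument for $\sigma_2$ is identical.
\end{proof}

\begin{lemma}\label{lem:bounds}
If $H>0$, then $\nu_3>0$ and $|x_3|<0.38$ on $\Sigma$. Moreover,
\begin{equation}\label{eq:slope}
-0.94\le\frac{\nu_1}{\nu_3}\le0.16\quad\text{if }x_1\ge0,\qquad 0\le\frac{\nu_2}{\nu_3}\le\tfrac1{\sqrt2}\quad\text{if }x_2\ge0 .
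\end{equation}
\end{lemma}

\begin{proof}
By symmetry,~\eqref{eq:ylin} and~\eqref{eq:sumy}, we have $y_3\le0.86-0.93H$. Hence
\begin{equation}\label{eq:L13}
L_3\le1.682,\qquad L_1\le1.507-0.647H .
\end{equation}
Since $\int_{\gamma_3}\kappa=-\pi/3$, Lemma~\ref{lem:hopf} gives $\kappa<H/2$ on $\gamma_3$ and $\kappa>H/2$ on $\gamma_1$. On the half of $\gamma_1$ where $x_2\ge0$, the normal therefore turns monotonically, with $\nu_1/\nu_3=-1/\sqrt2$ and $0\le\nu_2/\nu_3\le1/\sqrt2$.

On the half of $\gamma_3$ where $x_1\ge0$, write
\[
\nu=\tfrac{\cos\psi}{\sqrt3}(0,1,\sqrt2)-\sin\psi\,(1,0,0).
\]
The angle $\psi$ goes from $0$ to $\pi/6$, with $\psi'=-\kappa>-H/2$. As $HL_3/4<0.127$, it stays in $[-0.127,\ \pi/6+0.127]$. Thus $\nu_2/\nu_3=1/\sqrt2$ and $\nu_1/\nu_3=-\sqrt{3/2}\,\tan\psi\in[-0.94,0.16]$ there. In particular $\nu_3>0$ on $\bd\Sigma$.

The negative part of $\nu_3$ vanishes near $\bd\Sigma$, so $Q(\nu_3^-)=0$. By~\eqref{eq:Qnu} and~\eqref{eq:ell}, $Q(\nu_3^+)=Q(\nu_3)<0$. If $\nu_3^-\not\equiv0$, a combination of $\nu_3^+$ and $\nu_3^-$ with zero average would violate~\eqref{eq:stab}. So $\nu_3\ge0$, and $\nu_3>0$ by the strong maximum principle.

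For $i=1,2$, the ratio $v=\nu_i/\nu_3$ solves $\operatorname{div}(\nu_3^2\nabla v)=0$ and vanishes on $\{x_i=0\}$. The maximum principle on $\Sigma\cap\{x_i\ge0\}$ gives~\eqref{eq:slope}.

In a sector of angle $\pi/3$, the distances of a point to the two sides add up to its height above the vertex along the bisector. Hence~\eqref{eq:L13} gives
\[
x_3\ge1-\sqrt{2/3}\,L_3>-0.374\ \text{ on }\gamma_3,\qquad x_3\le\sqrt{2/3}\,L_1-1\le0.231-0.52H\ \text{ on }\gamma_1 .
\]
The function $x_3$ is superharmonic, with positive conormal derivative on $\gamma_1\cup\gamma_2$. Its minimum is therefore attained on $\gamma_3\cup\gamma_4$, which proves the lower bound.

The function $x_3+\frac H2|x|^2$ has Laplacian $H(2-\nu_3-Hx\cdot\nu)>0$. Its conormal derivative on $\gamma_3\cup\gamma_4$ is $(H-1)/\sqrt3<0$, so its maximum is attained on $\gamma_1\cup\gamma_2$. There $|x|^2\le1+2x_3^2\le1.28$. Hence $x_3\le0.231+0.12H<0.38$ on $\Sigma$.
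\end{proof}

\subsection{A coercivity estimate}
The next result compares $\Sigma_0$ with every symmetric competitor satisfying the bounds above.

\begin{proposition}\label{prop:coer}
Let $\Sigma$ be a connected, properly embedded $C^1$ surface in $\overline T$ which bisects the volume and is invariant under $\sigma_1$ and $\sigma_2$. Assume that $|x_3|<0.38$, $\nu_3>0$ and~\eqref{eq:slope} hold on $\Sigma$. Then $\Sigma$ is the normal graph of a function $\varphi$ over $\Sigma_0$, and
\[
\operatorname{Area}(\Sigma)\ge A_0+0.02\,\mu^2\int_{\Sigma_0}\varphi^2 .
\]
\end{proposition}

\begin{proof}
In this proof, $\nu^0$, $B_0$ and $K_0$ refer to $\Sigma_0$. Let
\[
\Psi(y,t):=y+t\nu^0(y),\qquad S:=\overline T\cap\{|x_3|\le0.38\}.
\]
If $\Psi(y,t)\in S$, then by Lemma~\ref{lem:smyth}
\[
\mu|t|\le\tfrac2{\sqrt3}\cdot\sqrt2\,(0.38+0.213)<1 .
\]
The principal curvatures of $\Sigma_0$ are at most $\mu$ in absolute value, so $\Psi$ is nonsingular on the compact set $\Psi^{-1}(S)$. The normal lines along $\bd\Sigma_0$ lie in the planes of the faces. Hence $\Psi:\Psi^{-1}(S)\to S$ is a local homeomorphism, and thus a covering. Since $S$ is convex and contains $\Sigma_0$, the set $\Psi^{-1}(S)$ is connected, and $\Psi$ is a homeomorphism. It commutes with $\sigma_1$ and $\sigma_2$, so it preserves the signs of the first two coordinates.

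Let $x=\Psi(y,t)\in\Sigma$, with $x_1,x_2\ge0$. The normals $\nu(x)$ and $\nu^0(y)$ are positive multiples of $(a,1)$ and $(b,1)$, where by~\eqref{eq:slope} and~\eqref{eq:slope0}
\[
a\in[-0.94,0.16]\times[0,\tfrac1{\sqrt2}],\qquad b\in[-\tfrac1{\sqrt2},0]\times[0,\tfrac1{\sqrt2}].
\]
The angle $\vartheta$ between them is acute, and
\[
\tan^2\vartheta=\frac{|a-b|^2+\det(a,b)^2}{(1+a\cdot b)^2}\le\frac{1.384+0.442}{0.886^2}<3 .
\]
By symmetry, $\vartheta<\pi/3$ on all of $\Sigma$. So $x\mapsto y$ is a covering of the disk $\Sigma_0$. It follows that $\Sigma$ is the normal graph of a function $\varphi$, invariant under $\sigma_1$ and $\sigma_2$, with $\mu|\varphi|<1$.

Set $J:=1+K_0\varphi^2$ and $g:=|\operatorname{cof}(\mathrm{Id}+\varphi B_0)\nabla\varphi|$. The area element of the graph is $\sqrt{J^2+g^2}=J/\cos\vartheta$. Since $g\ge(1-\sqrt{|K_0|}\,|\varphi|)|\nabla\varphi|$, we have
\[
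\sqrt{J^2+g^2}-J=\frac{g^2}{J(1+1/\cos\vartheta)}\ge\frac13\,\frac{1-\mu|\varphi|}{1+\mu|\varphi|}\,|\nabla\varphi|^2 .
\]
Therefore
\begin{equation}\label{eq:exp}
\operatorname{Area}(\Sigma)-A_0\ge\int_{\Sigma_0}\tfrac13|\nabla\Phi|^2-\mu^2\varphi^2,\qquad
\Phi:=\int_0^\varphi\sqrt{\frac{1-\mu|t|}{1+\mu|t|}}\,dt .
\end{equation}
The integrand defining $\Phi$ decreases in $|t|$. Hence $\Phi\varphi\ge\lambda\varphi^2$, where
\[
\lambda:=\int_0^1\sqrt{\frac{1-t}{1+t}}\,dt=\frac\pi2-1 .
\]

Through the isometry with $M$, we regard $\Phi$ as a function on $D$, even in both variables. Let $\bar\Phi$ be its average over $D$. The area factor of $M$ is at most $\sqrt2$. The Poincar\'e inequality on squares of side $s/2$, with $s^2=2/\mu^2$, then gives
\begin{equation}\label{eq:poinc}
\int_{\Sigma_0}|\nabla\Phi|^2\ge\frac1{\sqrt2}\int_D|D\Phi|^2\ge\frac{4\pi^2}{\sqrt2\,s^2}\int_D(\Phi-\bar\Phi)^2\ge\pi^2\mu^2\int_{\Sigma_0}(\Phi-\bar\Phi)^2 .
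\end{equation}

Both surfaces bisect $T$, so $\int_{\Sigma_0}z\varphi=0$ with $z:=1+K_0\varphi^2/3\in[\frac23,1]$. Expanding $\int_{\Sigma_0}(\Phi-\bar\Phi-1.2\lambda z\varphi)^2\ge0$, we find
\[
\int_{\Sigma_0}(\Phi-\bar\Phi)^2\ge\lambda^2\int_{\Sigma_0}(2.4z-1.44z^2)\varphi^2\ge0.96\,\lambda^2\int_{\Sigma_0}\varphi^2 .
\]
Since $0.32\,\pi^2\lambda^2>1.02$, the claim follows from~\eqref{eq:exp} and~\eqref{eq:poinc}.
\end{proof}

\subsection{Proof of the Main Result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
A minimizer $E$ with $|E|=4/3$ exists by compactness, and it suffices to show that every such minimizer is bounded by a copy of $\Sigma_0$. We may assume $H\ge0$. By Theorem~\ref{thm:top}, we may also assume that $\Sigma$ is a quadrilateral.

Suppose that $H>0$. By Lemmas~\ref{lem:sym} and~\ref{lem:bounds}, Proposition~\ref{prop:coer} applies to $\Sigma$. Since $A\le A_0$, it gives $\varphi=0$. Then $\Sigma=\Sigma_0$ is minimal, a contradiction.

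So $H=0$, and we conclude as in~\cite{Smy}. By~\eqref{eq:flux}, the four lengths $L_i$ are equal. Orient $\Sigma$ so that its boundary visits $F_1,F_4,F_2,F_3$ in this order. Its conjugate is then a minimal disk spanning a dilated copy of $\bd M$. By Rad\'o's theorem this disk is a dilated copy of $M$, so $\Sigma$ is the image of $\Sigma_0$ under a dilation and a translation. This map preserves the plane of each face, and is therefore the identity.

Finally, $\Sigma_0$ is invariant under the eight symmetries of $T$ that preserve the pair of horizontal edges. It thus has exactly three images, one for each pair of opposite edges.
\end{proof}

\end{document}
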